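\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\M}{{\mathcal M}}
\newcommand{\C}{{\mathcal C}}
\newcommand{\E}{{\mathcal E}}
\newcommand{\W}{{\mathcal W}}
\newcommand{\pp}{{p(\cdot)}}
\newcommand{\LH}{{\rm LH}_0\cap{\rm LH}_\infty}
\newcommand{\dd}{\,{\rm d}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\title[The exact weights for Hardy spaces with variable exponents]{The exact class of weights for singular integrals and square functions on Hardy spaces with variable exponents}
\author{Claude}
\date{Autonomous unpublished manuscript}

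\begin{abstract}
We characterize the weights for which singular integrals, Littlewood--Paley functions and wavelet square functions map a weighted Hardy space with variable exponent to the corresponding Lebesgue space. No $A_\infty$ condition is assumed. If the exponent is bounded below by a number larger than $1$, the answer is a condition on single cubes which records the order of the grand maximal function. For every positive exponent, the estimates hold for all orders if and only if the weight lies in all of Muckenhoupt's classes $C_r$. We also treat local Hardy spaces and Musielak--Orlicz modulars. The case of order zero and constant exponent is Muckenhoupt's $C_p$ conjecture.
\end{abstract}

\maketitle

\section{Introduction}

Izuki, Nogayama, Noi and Sawano \cite{INNS} developed weighted local Hardy spaces with variable exponents and applied them to singular integrals, Littlewood--Paley functions and wavelets. As in the classical theory, their weights satisfy a condition of $A_\infty$ type. Here we ask which weights these applications really require.

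We start with the notation. Write $|x|\equiv\max_j|x_j|$, $\la x\ra\equiv1+|x|$ and $\T\equiv\{2^j:j\in\Z\}$. An \emph{interval} of $\T$ is a set of consecutive elements of $\T$. For the cube $Q=Q(x,t)\equiv\{y:|y-x|\le t\}$, whose sidelength is $\ell(Q)=2t$, put
\[
\omega_Q(y)\equiv(1+|y-x|/t)^{-1}.
\]
Thus $\omega_Q^n\sim M\chi_Q$, where $M$ is the Hardy--Littlewood maximal operator. As usual, $A\lesssim B$ stands for $A\le CB$, and $A\sim B$ for $A\lesssim B\lesssim A$.

A \emph{weight} is a non-negative locally integrable function on $\R^n$ which is not zero almost everywhere. It may vanish on a large set. For an exponent $\pp:\R^n\to(0,\infty)$ let
\[
\|g\|_{L^\pp(w)}\equiv\inf\Big\{\lambda>0:\int_{\R^n}|g(y)/\lambda|^{p(y)}w(y)\dd y\le1\Big\}.
\]
Let $p_-$ and $p_+$ be the infimum and the supremum of $\pp$. We write $\pp\in{\mathcal P}_0$ if $0<p_-\le p_+<\infty$, and $\pp\in{\mathcal P}$ if also $p_->1$. The notation $\pp\in\LH$ means that, for some number $p_\infty$,
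\[
|p(x)-p(y)|\lesssim\frac1{\log(e+|x-y|^{-1})},\qquad
|p(x)-p_\infty|\lesssim\frac1{\log(e+|x|)}.
\]

Let $N\in{\mathbb N}_0\equiv\{0,1,\ldots\}$. The grand maximal function $\M_Nf(y)$ of $f\in{\mathcal D}'(\R^n)$ is the supremum of $|\la f,\varphi\ra|$ over all $t>0$ and all $\varphi\in C_{\rm c}^\infty({\rm int}\,Q(y,t))$ with $|\partial^\alpha\varphi|\le t^{-n-|\alpha|}$ for $|\alpha|\le N$. The Hardy space $H^{\pp,N}(w)$ consists of those $f$ for which $\|\M_Nf\|_{L^\pp(w)}$ is finite. Restricting to $t\le1$, we obtain $\M_N^{\rm loc}$ and the local space $h^{\pp,N}(w)$. Note that $\M_0f\sim Mf$.

\begin{definition}
Let $d>0$. A weight $w$ belongs to $C^d_\pp$ if there is $\delta>0$ such that
\begin{equation}\label{eq:C}
\|\chi_E\|_{L^\pp(w)}\lesssim\Big(\frac{|E|}{|Q|}\Big)^\delta\|\omega_Q^d\|_{L^\pp(w)}
\end{equation}
for all cubes $Q$ and all measurable sets $E\subset Q$.
\end{definition}

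For a constant exponent $C^d_p=C_{dp/n}$, where $C_r$ is Muckenhoupt's class \cite{Mu}, defined by $w(E)\lesssim(|E|/|Q|)^\delta\int(M\chi_Q)^rw$. These conditions are regarded as satisfied when their right-hand sides are infinite. If this happens for $d=n+N$, then $H^{\pp,N}(w)=\{0\}$, because $\M_Nf\ge c_f\la\cdot\ra^{-n-N}$ with $c_f>0$ for $f\ne0$.

We consider three \emph{model operators} $S$.
\begin{enumerate}
\item[(S1)] $Sf\equiv|{\rm p.v.}\,K*f|$, where $K\not\equiv0$ is smooth away from $0$, homogeneous of degree $-n$ and of mean zero on the Euclidean sphere. A single Riesz transform is an example.
\item[(S2)] $Sf\equiv(\sum_{t\in\T}|\phi_t*f|^2)^{1/2}$, where $0\ne\phi\in C^\infty_{\rm c}$, $\int\phi=0$ and $\phi_t=t^{-n}\phi(\cdot/t)$.
\item[(S3)] $Sf\equiv(\sum_{l,Q}|\la f,\psi^l_Q\ra|^2|Q|^{-1}\chi_Q)^{1/2}$, where $\{\psi_Q^l\}$ is a compactly supported orthonormal wavelet basis of class $C^{N+1}$, indexed by the dyadic cubes.
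\end{enumerate}
Their \emph{local versions} are obtained by multiplying $K$ by a $C^\infty_{\rm c}$-function equal to $1$ near $0$, or by keeping only the terms with $t\le1$ or $\ell(Q)\le1$. The upper estimates hold for the following wider class.

\begin{definition}
Let ${\mathcal H}$ be a separable Hilbert space with norm $|\cdot|$. For $t\in\T$ let $k_t(y,z)$ be a measurable ${\mathcal H}$-valued kernel such that $k_t(y,\cdot)$ is of class $C^N$ and is supported in $Q(y,t)$. Assume that, for some $\gamma\in(0,1]$,
\[
|\partial_z^\alpha k_t(y,z)|\lesssim t^{-n-|\alpha|}\quad(|\alpha|\le N),\qquad
|k_t(y,z)-k_t(y,z')|\lesssim t^{-n-\gamma}|z-z'|^\gamma.
\]
For a finite interval $J\subset\T$ put $T_Jf(y)\equiv\sum_{t\in J}\la f,k_t(y,\cdot)\ra$, and let $T^\natural f\equiv\sup_J|T_Jf|$. We call $T^\natural$ \emph{admissible of order $N$} if it is bounded on $L^v(\R^n)$ for $2\le v<\infty$. We call it \emph{local} if $k_t=0$ for large $t$.
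\end{definition}

Smooth maximal truncations of Calder\'on--Zygmund operators are the main examples; see Section \ref{s23}. Our main result is as follows.

\begin{theorem}\label{thm:A}
Let $\pp\in{\mathcal P}\cap\LH$ and $N\in{\mathbb N}_0$. Let $w$ be a weight, and let $S$ be any one of the model operators. The following are equivalent.
\begin{enumerate}
\item[(I)] $w\in C^{n+N}_\pp$.
\item[(II)] $\|Sf\|_{L^\pp(w)}\lesssim\|\M_Nf\|_{L^\pp(w)}$ for all $f\in L^\infty_{\rm c}(\R^n)$.
\item[(III)] Every admissible operator of order $N$ is bounded from $H^{\pp,N}(w)$ to $L^\pp(w)$.
\end{enumerate}
\end{theorem}

In the usual theory the order $N$ may be taken as large as one likes. The next theorem identifies the weights which allow this. It covers all positive exponents, and the resulting substitute for $A_\infty$ does not depend on $\pp$.

\begin{theorem}\label{thm:B}
Let $\pp\in{\mathcal P}_0\cap\LH$, let $w$ be a weight, and let $S$ be of type {\rm(S1)} or {\rm(S2)}. Then
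\[
\text{{\rm(II)} holds for all $N$}\iff\text{{\rm(III)} holds for all $N$}\iff w\in\bigcap_{r>1}C_r.
\]
For a fixed $N$ and $p_-\le1$, {\rm(II)} implies {\rm(I)}, and {\rm(III)} holds if $w\in C^d_\pp$ for some $d>N+n/p_-$.
\end{theorem}

We do not determine the exact class for a fixed $N$ when $p_-\le1$. Proposition \ref{prop:ex} shows that Theorem \ref{thm:A} is false for $\pp\equiv1$.

For the local spaces we assume a doubling property at the unit scale only. When $\pp$ is constant, every weight in Rychkov's class $A_\infty^{\rm loc}$ \cite{Ry} has this property, so exponential growth and decay are allowed.

\begin{theorem}\label{thm:L}
Let $\pp\in{\mathcal P}\cap\LH$ and $N\in{\mathbb N}_0$. Let $S$ be the local version of a model operator, and let $w$ be a weight with
\begin{equation}\label{eq:D}
\|\chi_{Q(x,1)}\|_{L^\pp(w)}\lesssim\|\chi_{Q(x,1/4)}\|_{L^\pp(w)}\quad(x\in\R^n).
\end{equation}
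The following are equivalent.
\begin{enumerate}
\item[(I)] For some $\delta>0$ and all $E\subset Q=Q(x,t)$ with $t\le1$,
\[
\|\chi_E\|_{L^\pp(w)}\lesssim(|E|/|Q|)^\delta\|\chi_{Q(x,2)}\omega_Q^{n+N}\|_{L^\pp(w)}.
\]
\item[(II)] $\|Sf\|_{L^\pp(w)}\lesssim\|\M^{\rm loc}_Nf\|_{L^\pp(w)}$ for all $f\in L^\infty_{\rm c}(\R^n)$.
\item[(III)] Every local admissible operator of order $N$ is bounded from $h^{\pp,N}(w)$ to $L^\pp(w)$.
\end{enumerate}
\end{theorem}

These results rest on a modular inequality which needs no regularity in the space variable. We call $\Phi:\R^n\times[0,\infty)\to[0,\infty)$ a \emph{growth function of type $(s,q)$}, $0<s\le q<\infty$, if each $\Phi(\cdot,h)$ with $h>0$ is a weight, $\Phi(y,0)=0$, $h^{-s}\Phi(y,h)$ is non-decreasing in $h$, and $h^{-q}\Phi(y,h)$ is non-increasing in $h$. Write
\[
\rho_\Phi(g)\equiv\int_{\R^n}\Phi(y,|g(y)|)\dd y,\qquad\Phi(E,\lambda)\equiv\rho_\Phi(\lambda\chi_E).
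\]
The modular form of \eqref{eq:C} at a pair $(Q,\lambda)$ is
\begin{equation}\label{eq:CPhi}
\Phi(E,\lambda)\le C_0\Big(\frac{|E|}{|Q|}\Big)^\delta\rho_\Phi(\lambda\omega_Q^d)\quad\text{for all measurable }E\subset Q.
\end{equation}

\begin{theorem}\label{thm:M}
Let $\Phi$ be a growth function of type $(s,q)$ with $s>1$. Let $N\in{\mathbb N}_0$, and let $S$ be a model operator. The following are equivalent.
\begin{enumerate}
\item[(I)] For some $C_0,\delta>0$, \eqref{eq:CPhi} holds with $d=n+N$ at all pairs $(Q,\lambda)$.
\item[(II)] $\rho_\Phi(Sf)\lesssim\rho_\Phi(\M_Nf)$ for all $f\in L^\infty_{\rm c}(\R^n)$.
\item[(III)] Every admissible operator of order $N$ satisfies $\rho_\Phi(T^\natural f)\lesssim\rho_\Phi(\M_Nf)$ whenever the right-hand side is finite.
\end{enumerate}
\end{theorem}

Let us compare these results with earlier work. Hardy spaces with $A_\infty$-weights are treated in \cite{ST}, and the local theory in \cite{Ry}. For variable exponents we refer to \cite{CW,NS} and, with weights, to \cite{Ho,INNS}. Ky \cite{Ky} introduced Musielak--Orlicz Hardy spaces under a uniform $A_\infty$ condition. The conditions in these works are sufficient ones.

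For $N=0$ and constant $p$, condition (II) for singular integrals is the inequality of Coifman and Fefferman \cite{CF}. Muckenhoupt \cite{Mu} proved that $C_p$ is necessary for the Hilbert transform and conjectured that it is sufficient. Sawyer \cite{Sa} proved the necessity for the full system of Riesz transforms and the sufficiency of $C_{p+\varepsilon}$. See \cite{CLRT,CLPR} for further operators and for $p\le1$, and \cite{L1} for the weak type. The conjecture itself is the subject of the recent preprint of Lerner and Ombrosi \cite{LO}. We claim no novelty for the case $N=0$ with constant $p$, although our proof includes it and does not rely on \cite{LO}. The recent theorems of Lerner \cite{L2} and of Gon\c calves, Oikari and Roberts \cite{GOR} concern spaces on which $M$ is bounded, which we do not assume. To our knowledge, no characterization was available for any order $N\ge1$, even with constant $p$, nor for variable exponents, even with $N=0$.

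The proof has three ingredients. First, $\M_Nf$ is generated by a superadditive set function, so it can be modelled by a positive measure on the upper half-space. Second, we charge the tail in \eqref{eq:CPhi} to a point of this measure only at those heights where the mass around that point splits. The charges then form geometric series and can be absorbed. Third, we replace the modular of $L^\pp(w)$ by another one which defines the same space and satisfies \eqref{eq:CPhi} with no error term. We borrow the use of Marcinkiewicz functions and of an iteration over level sets from \cite{Mu,Sa}, and the smooth Calder\'on--Zygmund decomposition from the classical theory \cite[Chapter III]{St}. An auxiliary integrable function also plays a central role in \cite{GOR}.

Section \ref{s2} contains the preliminary facts, and Section \ref{s3} the key estimate. Theorem \ref{thm:M} is proved in Section \ref{s4}, Theorems \ref{thm:A} and \ref{thm:B} in Section \ref{s5}, and Theorem \ref{thm:L} in Section \ref{s6}. Section \ref{s7} gives examples.

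\section{Preliminaries}\label{s2}

\subsection{Two elementary tools}
If \eqref{eq:CPhi} holds at $(Q,\lambda)$ and $C\ge1$, then it holds at $(Q,C\lambda)$ with the constant $C^qC_0$. We use this without comment.

The vector-valued maximal inequality \cite{FS} on $L^{vb/n}(\ell^{b/n})$ gives the following estimate of Marcinkiewicz functions. If the cubes $P_i$ have disjoint interiors, $b>n$ and $1\le v<\infty$, then
\begin{equation}\label{eq:Mar}
\Big\|\sum_i\omega_{P_i}^b\Big\|_{L^v}\lesssim\Big|\bigcup_iP_i\Big|^{1/v}.
\end{equation}

\subsection{Superadditive set functions}
Suppose that $\M_Nf\not\equiv\infty$. For a bounded open set $U$ let
\[
\nu_f(U)\equiv\sup\{|\la f,\varphi\ra|:\varphi\in C_{\rm c}^\infty(U),\ |\partial^\alpha\varphi|\le1\text{ for }|\alpha|=N\}.
\]
For any set function $\nu$ we abbreviate $\nu(y,t)\equiv\nu({\rm int}\,Q(y,t))$. The derivatives of order $N$ of a test function control the lower ones, so
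\begin{equation}\label{eq:nu}
\M_Nf(y)\sim\sup_{t>0}t^{-n-N}\nu_f(y,t).
\end{equation}
In particular $\nu_f$ is finite. By mollification $f$ acts on $C^N_{\rm c}$-functions with the same bounds. It acts on ${\mathcal H}$-valued ones by duality.

A sum of test functions with disjoint supports, multiplied by unimodular constants, obeys the same bounds as its terms. Hence $\nu_f$ is \emph{superadditive}: $\sum_i\nu_f(U_i)\le\nu_f(U)$ for disjoint open sets $U_i\subset U$. By H\"older's inequality, $\nu_f(U)^\theta|U|^{1-\theta}$ is also superadditive for $0<\theta\le1$.

A \emph{discrete measure} is a finite non-negative combination $\mu$ of point masses in $\R^n\times(0,\infty)$. We write $\widehat Q(y,t)\equiv Q(y,t)\times(0,t]$ and $\mu(y,t)\equiv\mu(\widehat Q(y,t))$.

\begin{lemma}\label{lem:mu}
Let $\nu\ge0$ be finite and superadditive, and let ${\mathcal K}\subset\R^n\times(0,\infty)$ be compact. There is a discrete measure $\mu$ such that $\nu(y,t)\le\mu(y,12t)$ on ${\mathcal K}$ and $\mu(y,t)\le3^n\nu(y,2t)$ for all $(y,t)$.
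\end{lemma}

\begin{proof}
Take $3^n$ dyadic grids such that every cube $Q$ lies in a cube $P$ of one of them with $\ell(P)\le6\ell(Q)$; see \cite[Lemma 2.5]{HLP}. In each grid select finitely many cubes of one large size, together with their descendants down to a fixed generation. Do this so that each $Q(y,t)$ with $(y,t)\in{\mathcal K}$ lies in a selected cube of sidelength at most $12t$.

For a selected cube $P$ put $c_P\equiv\nu({\rm int}\,P)-\sum_{P'}\nu({\rm int}\,P')\ge0$, where $P'$ runs over its selected children. Place the mass $c_P$ at $(x_P,\ell(P))$, where $x_P$ is the center of $P$. The masses of $P$ and its descendants add up to $\nu({\rm int}\,P)$, which gives the first inequality. The cubes contributing to $\mu(y,t)$ lie in ${\rm int}\,Q(y,2t)$. Superadditivity, applied to the maximal ones in each grid, gives the second inequality.
\end{proof}

\subsection{Admissible operators}\label{s23}
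Let $T$ be a Calder\'on--Zygmund operator whose kernel is of class $C^N$ in $z$ and satisfies $|\partial_z^\alpha K(y,z)|\lesssim|y-z|^{-n-|\alpha|}$ for $|\alpha|\le N$. Decompose $K=\sum_tk_t$ by a smooth dyadic partition of unity in $y-z$. Then $T^\natural$ is admissible of order $N$, and $|Tf|\lesssim T^\natural f+|f|$ almost everywhere for $f\in L^2$; see \cite[Chapter I, \S7]{St}. The operators (S2) and (S3) are themselves admissible, with ${\mathcal H}=\ell^2$, by their classical $L^v$-bounds \cite{Me,St}. Since $|f|\lesssim\M_N^{\rm loc}f$ almost everywhere, \emph{the implication $({\rm III})\Rightarrow({\rm II})$ holds in all our theorems.}

The next lemma is the only place in the sufficiency proofs where cancellation is used.

\begin{lemma}\label{lem:CZ}
Let $T^\natural$ be admissible of order $N$, and let $\M_Nf\not\equiv\infty$. Let $Q=Q(x_0,R)$ and $\Gamma\subset Q\times[t_0,R]$ with $t_0>0$. Suppose that
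\[
\nu_f(y,t')\le\lambda(t')^{n+N}\quad\text{whenever }(y,t)\in\Gamma\text{ and }t\le t'\le12R.
\]
Then there is a function $G$ with $\|G\|_{L^v}\le C_v\lambda R^{n/v}$ for $2\le v<\infty$, such that $|T_Jf(y)|\le G(y)$ whenever $(y,t)\in\Gamma$ and $J\subset[t,R]$. Here $C_v$ depends only on $v$, $n$, $N$ and the operator.
\end{lemma}

\begin{proof}
Assume $\Gamma\ne\emptyset$. The function $\Delta(z)\equiv\inf_{(y,t)\in\Gamma}(t+|z-y|)\ge t_0$ is $1$-Lipschitz, and $\Delta\le4R$ on $2Q$. The maximal dyadic cubes $P_i$ with $10\ell(P_i)\le\inf_{P_i}\Delta$ partition $\R^n$. Let $x_i$ and $\ell_i$ be their centers and sidelengths. Then $9\ell_i\le\Delta\le23\ell_i$ on $2P_i$. Take a smooth partition of unity $\{\eta_i\}$ with $\eta_i\ge0$ supported in $2P_i$, $\int\eta_i\sim\ell_i^n$ and $|\partial^\alpha\eta_i|\lesssim\ell_i^{-|\alpha|}$. Below we keep only the finitely many $i$ for which $2P_i$ meets $2Q$.

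Given such an $i$, choose $z\in2P_i\cap2Q$ and $(y,t)\in\Gamma$ with $t+|z-y|\le2\Delta(z)$. Then $2P_i\subset{\rm int}\,Q(y,3\Delta(z))$. So the assumption gives
\begin{equation}\label{eq:test}
|\la f,\varphi\ra|\lesssim\lambda\ell_i^n\quad\text{if }{\rm supp}\,\varphi\subset2P_i\text{ and }|\partial^\alpha\varphi|\lesssim\ell_i^{-|\alpha|}\text{ for }|\alpha|\le N.
\end{equation}
Put $c_i\equiv\la f,\eta_i\ra/\int\eta_i$ and $g\equiv\sum_ic_i\eta_i$. Then $|c_i|\lesssim\lambda$ and $|g|\lesssim\lambda\chi_{CQ}$.

Let $(y,t)\in\Gamma$, $\tau\in\T\cap[t,R]$ and $k\equiv k_\tau(y,\cdot)$. If $2P_i$ meets $Q(y,\tau)$, then $\ell_i+|y-x_i|\lesssim\tau$, because $\Delta\le2\tau$ on $Q(y,\tau)$. By \eqref{eq:test} and the kernel estimates,
\[
|\la f-c_i,\eta_ik\ra|=|\la f-c_i,\eta_i(k-k(x_i))\ra|\lesssim\lambda(\ell_i/\tau)^{n+\gamma}.
\]
Summing over $i$ and $\tau\in J$, we get $|T_Jf(y)|\le T^\natural g(y)+C\lambda\sum_i\omega_{P_i}(y)^{n+\gamma}$. Now use \eqref{eq:Mar}.
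\end{proof}

For the necessity we need atoms which avoid a prescribed small set.

\begin{lemma}\label{lem:atom}
Let $S$ be a model operator. There are $D\ge1$ and $c,C>0$ with the following property. If $Q$ is a dyadic cube and $|Z\cap DQ|\le c|Q|$, then there is a function $b$ with
\[
|b|\le C\chi_{DQ\setminus Z},\qquad\int z^\alpha b(z)\dd z=0\quad(|\alpha|<N),\qquad Sb\ge1\text{ on }Q.
\]
For the local versions the same is true for all sufficiently small $Q$.
\end{lemma}

\begin{proof}
By scaling let $Q=[0,1)^n$. We first find $b_0=\partial^\beta\zeta$, with $|\beta|=N$ and $\zeta\in C_{\rm c}^\infty$ supported in a cube $Q'$, and a bounded kernel $L$ on $Q\times Q'$. We require that, for $y\in Q$,
\[
\Big|\int L(y,z)b_0(z)\dd z\Big|\ge2,\qquad Sb(y)\ge\Big|\int L(y,z)b(z)\dd z\Big|\quad(b\in L^\infty(Q')).
\]
For (S1), homogeneity shows that $\partial^\beta K(z_0)\ne0$ for some $|\beta|=N$ and $z_0\ne0$. Take $L(y,z)=K(y-z)$, and let $\zeta$ be a large multiple of a unit bump at $-Rz_0$ with $R$ large. For (S2), choose $\beta$ and $\zeta_0$ with $\phi*\partial^\beta\zeta_0(0)\ne0$. Take $L(y,z)=\phi_t(y-z)$, and let $\zeta$ be a multiple of $\zeta_0(\cdot/t)$ with $t\in\T$ large. For (S3), take $L(y,z)=\psi_Q^1(z)$, which has a non-zero derivative of order $N$.

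Choose $D$ with $Q'\subset DQ$. Put $b\equiv\chi_{Q'\setminus Z}(b_0-\pi)$, where $\pi$ is the orthogonal projection of $b_0$ in $L^2(Q'\setminus Z)$ onto the polynomials of degree less than $N$. As $|Z\cap Q'|\to0$, the Gram matrix of the monomials tends to an invertible matrix, and the relevant moments of $\chi_{Q'\setminus Z}b_0$ tend to $0$. Hence $\|\pi\|_{L^\infty(Q')}$ and $\|b-b_0\|_{L^1}$ tend to $0$ uniformly in $Z$. This proves the claim. Only scales comparable to $\ell(Q)$ were used, so the local statement follows too.
\end{proof}

\section{The key estimate}\label{s3}

Fix $d\ge n$ and a discrete measure $\mu$. Put
\[
\C_t\mu(y)\equiv\sup_{t'\ge t}(t')^{-d}\mu(y,t'),\qquad\C\mu\equiv\sup_{t>0}\C_t\mu.
\]
Consider measurable functions $F_J\ge0$, indexed by the finite and infinite intervals $J\subset\T$, with the following properties.
\begin{enumerate}
\item[(F0)] $F_\emptyset=0$, and $F_J\le\sum_iF_{J_i}$ if $J$ is the disjoint union of the intervals $J_i$.
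\item[(F1)] $F_{\{t\}}(y)\le t^{-d}\mu(y,t)$.
\item[(F2)] For $R\in\T$ and $\lambda>0$, the function
\[
F^{R,\lambda}(y)\equiv\sup\{F_J(y):J\subset(0,R],\ \C_t\mu(y)\le\lambda\text{ for all }t\in J\}
\]
satisfies $\|F^{R,\lambda}\|_{L^v(Q(x,R))}\le B_v\lambda R^{n/v}$ for all $x$ and $2\le v<\infty$.
\end{enumerate}

\begin{theorem}\label{thm:key}
Let $\Phi$ be a growth function of type $(s,q)$ with $s>1$. Assume \eqref{eq:CPhi} at every pair with $\lambda\omega_Q^d\le\C\mu$. Then $\rho_\Phi(F_\T)\lesssim\rho_\Phi(\C\mu)$. The constant depends only on $n,d,s,q,C_0,\delta$ and the numbers $B_v$.
\end{theorem}

In the proof we may assume that $\mu\ne0$ and $\rho_\Phi(\C\mu)<\infty$.

\subsection{Stopping radii}
For $k\in\Z$ let $\lambda_k\equiv2^{kd}$ and $w_k\equiv\Phi(\cdot,\lambda_k)$. Let $r_k(y)$ be the largest $t\in\T$ such that
\[
Q(y,4t)\subset Q(y',t')\quad\text{for some }(y',t')\text{ with }\mu(y',t')>\lambda_k(t')^d.
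\]
Put $r_k(y)\equiv0$ if there is no such $t$. For $t\in\T$ the set $\{r_k\ge t\}$ is open, so $r_k$ is measurable. We have the following properties.
\begin{enumerate}
\item[(R1)] $r_{k-1}\ge2r_k$.
\item[(R2)] If $|x-y|\le2r_k(y)$, then $r_k(x)\ge r_k(y)/2$.
\item[(R3)] If $t\in\T$ and $t>r_k(y)$, then $\C_t\mu(y)\le\lambda_{k+2}$.
\item[(R4)] If $0<t\le r_k(x)$, then $\lambda_k\omega_{Q(x,t)}^d\le2^d\C\mu$.
\end{enumerate}
For (R1), replace $t'$ by $2t'$. Property (R2) follows from $Q(x,2r_k(y))\subset Q(y,4r_k(y))$. For (R3), note that $\mu(y,t')\le\lambda_k(t')^d$ for all $t'\ge4t$. For (R4), take the pair $(y',t')$ which defines $r_k(x)$ and use $\widehat Q(y',t')\subset\widehat Q(y,2t'+|x-y|)$.

By (R4), the set $\Omega_k\equiv\{\C\mu\ge\lambda_{k-2}\}$ contains $Q(x,r_k(x))$ whenever $r_k(x)>0$. Summing a geometric series, we have
\begin{equation}\label{eq:levels}
\sum_kw_k(\Omega_k)\lesssim\rho_\Phi(\C\mu).
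\end{equation}
We have $r_k(y)=0$ for large $k$, and $r_k(y)\to\infty$ as $k\to-\infty$. So the intervals
\[
I_k(y)\equiv\{t\in\T:r_{k+1}(y)<t\le r_k(y)\}
\]
partition $\T$. From (R2) and (R3) we see that, for $t\in I_k(y)$ and $|x-y|\le t$,
\begin{equation}\label{eq:near}
\tfrac12r_k(y)\le r_k(x)\le2r_k(y),\qquad r_{k+1}(x)\le t,\qquad\C_t\mu(y)\le\lambda_{k+3}.
\end{equation}

Put $m_k(x)\equiv\lambda_kr_k(x)^d$. This number is either $0$ or an integer power of $2^d$. It is non-increasing in $k$ by (R1), and it is at most the total mass of $\mu$. We record the heights at which it drops:
\[
{\mathcal N}_k\equiv\{(x,\tau)\in{\rm supp}\,\mu:\tau\le r_k(x),\ m_{k+1}(x)<m_k(x)\}.
\]
Finally, define the tails and their weighted sums by
\[
\Theta_k(x)\equiv\rho_\Phi(\lambda_k\omega^d_{Q(x,r_k(x))}),\qquad
\E_k\equiv\int_{{\mathcal N}_k}\frac{\Theta_k(x)}{m_k(x)}\dd\mu(x,\tau),\qquad\E\equiv\sum_k\E_k.
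\]
Each of the finitely many points of ${\rm supp}\,\mu$ lies in finitely many ${\mathcal N}_k$. Also $\Theta_k(x)<\infty$ by (R4). Hence $\E<\infty$.

\subsection{The estimate at one height}
Call a measurable function $G\ge0$ \emph{$k$-regular} if, for every $R\in\T\cup\{0\}$,
\begin{equation}\label{eq:reg}
G(y)\le G^R(y)+\sum_{t\in I_k(y),\,t>R}\frac{\mu(y,t)}{\lambda_kt^d}.
\end{equation}
Here $G^0=0$, and $\|G^R\|_{L^v(Q(x,3R))}\le C_vR^{n/v}$ for all $x$, $R\in\T$ and $2\le v<\infty$.

\begin{lemma}\label{lem:one}
Let $G$ be $k$-regular and let $1\le b<\infty$. For every $A\ge1$,
\[
\int_{\R^n}G^bw_k\lesssim A\,w_k(\Omega_k)+A^{-1}\E_k,
\]
with a constant independent of $A$, $k$ and $\mu$.
\end{lemma}

\begin{proof}
Fix $s_0\in(1,s)$. Let $(x,\tau)\in{\mathcal N}_k$ and $r\equiv r_k(x)$. Call $Q(x,t)$, where $t\in\T$ and $t\le r$, \emph{heavy} if
\begin{equation}\label{eq:heavy}
w_k(Q(x,t))>A^{-1}(t/r)^{ds_0}\Theta_k(x).
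\end{equation}
Let $Q=Q(x,R)$, with $R=2^{-m}r$, be the largest heavy cube centered at $x$, if there is one. The cubes $2^jQ$ with $1\le j\le m$ are not heavy. Splitting $\R^n$ into annuli, we obtain
\begin{align}
\rho_\Phi(\lambda_k\omega_Q^d)&\lesssim w_k(Q)+\sum_{j=1}^m2^{-jds}w_k(2^jQ)+2^{-mds}\Theta_k(x)\nonumber\\
&\lesssim w_k(Q)+2^{-mds_0}\Theta_k(x)\lesssim A\,w_k(Q).\label{eq:notail}
\end{align}
From this finite family of largest heavy cubes, select disjoint cubes $Q_i=Q(x_i,R_i)$ by Vitali's procedure. Then every heavy cube $Q(x,t)$ lies in some $3Q_i$ with $R_i\ge t$.

Let $R(y)$ be the largest $R_i$ with $y\in3Q_i$, and let $R(y)=0$ if there is none. Apply \eqref{eq:reg} with $R=R(y)$. Each term of the sum there is bounded by \eqref{eq:near}, so
\[
G\le\sup_i\chi_{3Q_i}G^{R_i}+C\chi_{\Omega_k}+\sum_{j\ge3}g_j.
\]
Here $g_j(y)\equiv\mu(y,t)/(\lambda_kt^d)$ if $t=2^{-j}r_k(y)$ belongs to $I_k(y)$ and exceeds $R(y)$, and $g_j(y)\equiv0$ otherwise.

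The set $\{y\in3Q_i:G^{R_i}(y)>h\}$ has measure $\lesssim\min(1,h^{-v})|Q_i|$. By (R4) we may use \eqref{eq:CPhi} at $(3Q_i,\lambda_k)$. Taking $v>b/\delta$ and using \eqref{eq:notail}, we get
\[
\sum_i\int_{3Q_i}(G^{R_i})^bw_k\lesssim A\sum_iw_k(Q_i)\le A\,w_k(\Omega_k).
\]

Next suppose that $g_j(y)\ne0$, $t=2^{-j}r_k(y)$ and $(x,\tau)\in\widehat Q(y,t)\cap{\rm supp}\,\mu$. By \eqref{eq:near}, $r_k(x)\ge4t\ge4r_{k+1}(x)$. Hence $(x,\tau)\in{\mathcal N}_k$. Moreover $2^jt/r_k(x)\in\{\frac12,1,2\}$. The cube $Q(x,t)$ contains $y$ and is not heavy, because $t>R(y)$. Fubini's theorem and the failure of \eqref{eq:heavy} therefore give
\[
\int g_j^bw_k\lesssim\int g_jw_k\lesssim\int_{{\mathcal N}_k}\frac{A^{-1}2^{-jds_0}\Theta_k(x)}{2^{-jd}m_k(x)}\dd\mu(x,\tau)=A^{-1}2^{-jd(s_0-1)}\E_k.
\]
Since $s_0>1$, we can sum over $j$ by Minkowski's inequality in $L^b(w_k)$.
\end{proof}

\subsection{Summation of the tails}

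\begin{lemma}\label{lem:tails}
$\E\lesssim\rho_\Phi(\C\mu)$.
\end{lemma}

\begin{proof}
By definition,
\[
\E=\int_{\R^n}\sum_k\int_{{\mathcal N}_k}\Phi\Big(y,\frac{m_k(x)}{(r_k(x)+|x-y|)^d}\Big)\frac{{\rm d}\mu(x,\tau)}{m_k(x)}\dd y.
\]
Fix $y$. For $(x,\tau)\in{\mathcal N}_k$, define $t\in\T$ and $l\in\Z$ by
\[
t/2\le r_k(x)+|x-y|<t,\qquad t\in I_l(y).
\]
Then $(x,\tau)\in\widehat Q(y,t)$. By \eqref{eq:near}, $r_k(x)\le t/2\le r_l(y)/2\le r_l(x)$. So $k\ge l$ by (R1), and $k=l$ forces $t=r_l(y)$. If $k>l$, then $\tau\le r_{l+1}(x)\le t$. In both cases $m_k(x)\lesssim\lambda_lt^d$. Hence the integrand is at most a constant times
\[
w_l(y)(\lambda_lt^d)^{-s}m_k(x)^{s-1}.
\]

For a fixed point $(x,\tau)$, the numbers $m_k(x)$ with $(x,\tau)\in{\mathcal N}_k$ are \emph{distinct} powers of $2^d$. Thus the sum of $m_k(x)^{s-1}$ over those $k>l$ is $\lesssim m_{l+1}(x)^{s-1}$. The terms with $k=l$ contribute $\lesssim w_l\chi_{\Omega_l}$, by \eqref{eq:near}. Consequently,
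\begin{equation}\label{eq:E}
\E\lesssim\sum_l\Big(w_l(\Omega_l)+\int H_lw_l\Big),
\end{equation}
where
\[
H_l(y)\equiv\sum_{t\in I_l(y)}\frac1{\lambda_lt^d}\int_{\widehat Q(y,t)\cap\{\tau\le r_{l+1}(x)\}}\Big(\frac{r_{l+1}(x)}t\Big)^{d(s-1)}{\rm d}\mu(x,\tau).
\]

We claim that $H_l$ is $l$-regular. Write $r\equiv r_{l+1}$. In the integrals above $r(x)\le t$. So \eqref{eq:reg} holds if $H_l^R$ denotes the part of the sum with $t\le R$. For $y\in Q(x_0,3R)$, summation over $t\ge\max(r(x),|x-y|)$ gives
\[
H_l^R(y)\lesssim\int_{\{|x-x_0|\le4R,\ \tau\le r(x)\le R\}}\frac{\omega_{Q(x,r(x))}(y)^{ds}}{\lambda_lr(x)^d}\dd\mu(x,\tau).
\]
Among the cubes $Q(x,r(x))$ occurring here, select disjoint ones $P_i=Q(x_i,r(x_i))$ such that each $Q(x,r(x))$ meets some $P_i$ at least as large. For such $x$ and $i$, (R2) gives $r(x)\sim r(x_i)$, and $(x,\tau)\in\widehat Q(x_i,2r(x_i))$. By (R3), this box has measure $\lesssim\lambda_lr(x_i)^d$. Therefore $H_l^R\lesssim\sum_i\omega_{P_i}^{ds}$ on $Q(x_0,3R)$. Since $P_i\subset Q(x_0,5R)$ and $ds>n$, the claim follows from \eqref{eq:Mar}.

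Now \eqref{eq:levels}, \eqref{eq:E} and Lemma \ref{lem:one} yield $\E\le CA\rho_\Phi(\C\mu)+CA^{-1}\E$, with $C$ independent of $A$. As $\E<\infty$, a large $A$ completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:key}]
Put $G_k(y)\equiv\lambda_k^{-1}F_{I_k(y)}(y)$. This function vanishes outside $\Omega_k$. By (F0)--(F2) and \eqref{eq:near}, it is $k$-regular with $G_k^R=\lambda_k^{-1}F^{R,\lambda_{k+3}}$. With $Y\equiv\sup_k\lambda_kG_k^2$ we have
\[
F_\T\le\sum_k\lambda_kG_k\le Y^{1/2}\sum_k\lambda_k^{1/2}\chi_{\Omega_k}\lesssim Y+\C\mu.
\]
Also $\Phi(\cdot,Y)\le\sum_k(\chi_{\Omega_k}+G_k^{2q})w_k$. It remains to use Lemma \ref{lem:one} with $A=1$ and $b=2q$, then \eqref{eq:levels} and Lemma \ref{lem:tails}.
\end{proof}

\section{Proof of Theorem \ref{thm:M}, including the necessity of \eqref{eq:C}}\label{s4}

\subsection{Sufficiency}
The case $\theta=1$ of the next proposition gives the implication $({\rm I})\Rightarrow({\rm III})$ in Theorem \ref{thm:M}.

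\begin{proposition}\label{prop:suff}
Let $\Phi$ be a growth function of type $(s,q)$, and let $\theta\in(0,1]$ satisfy $\theta<s$. Let $T^\natural$ be admissible of order $N$, and let $\rho_\Phi(\M_Nf)<\infty$. Assume \eqref{eq:CPhi} with $d=N+n/\theta$ at every pair with $\lambda\omega_Q^d\le\M_Nf$. Then $\rho_\Phi(T^\natural f)\lesssim\rho_\Phi(\M_Nf)$. The constant depends only on $n,N,s,q,\theta,C_0,\delta$ and the operator.
\end{proposition}

\begin{proof}
Fix a cube $B$ and a finite interval $\T_0\subset\T$ with endpoints $t_0\le t_1$. Apply Lemma \ref{lem:mu} to $\nu(U)=\nu_f(U)^\theta|U|^{1-\theta}$ and ${\mathcal K}=B\times[t_0,12t_1]$. We use Section \ref{s3} with $\theta d=n+\theta N$ in place of $d$. By \eqref{eq:nu},
\begin{equation}\label{eq:model}
\C\mu\lesssim(\M_Nf)^\theta,\qquad\big(t^{-n-N}\nu_f(y,t)\big)^\theta\lesssim t^{-\theta d}\mu(y,12t)\quad\text{on }{\mathcal K}.
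\end{equation}
Put
\[
F_J\equiv c\chi_B\max\{|T_{J'}f|^\theta:J'\subset\T_0\text{ is an interval and }32J'\subset J\}.
\]
Property (F0) is clear. Since $|T_{\{t\}}f(y)|\lesssim t^{-n-N}\nu_f(y,2t)$, property (F1) holds for small $c>0$.

To check (F2), let $R'\equiv\min(R,t_1)$ and divide $Q(x,R)$ into cubes of radius $R'$. For each of them, let $\Gamma$ consist of the pairs $(y,t)$ such that $y$ lies in that cube and in $B$, $t\in\T_0$, $t\le R'$ and $\C_{32t}\mu(y)\le\lambda$. By \eqref{eq:model}, Lemma \ref{lem:CZ} applies at the height $C\lambda^{1/\theta}$. H\"older's inequality and summation over the cubes give (F2).

Now apply Theorem \ref{thm:key} to $\Phi(y,h^{1/\theta})$, which is of type $(s/\theta,q/\theta)$. We obtain $\rho_\Phi(F_\T^{1/\theta})\lesssim\rho_\Phi(\M_Nf)$. Let $B\uparrow\R^n$ and $\T_0\uparrow\T$.
\end{proof}

\subsection{Necessity}\label{s42}
We prove $({\rm II})\Rightarrow({\rm I})$ in Theorem \ref{thm:M} and, at the same time, in Theorem \ref{thm:A} for any $\pp\in{\mathcal P}_0$. Let $[g]$ denote $\rho_\Phi(\lambda g)$ with a fixed $\lambda$ in the first case, and $\|g\|_{L^\pp(w)}$ in the second. Put $d\equiv n+N$, and take $D$ from Lemma \ref{lem:atom}.

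Let $E\subset Q_0$ with $|E|>0$. For a large $a$ and $j\ge1$, put $U_j\equiv\{M\chi_E>a^{-j}\}$. These sets are open, bounded and increasing, and $U_1$ contains almost all of $E$. Let $\W_j$ be the family of maximal dyadic cubes $P$ with $3DP\subset U_j$. These cubes partition $U_j$, and the cubes $DP$ have bounded overlap. Each $7DP$ meets the complement of $U_j$.

Let $P\in\W_j$ and $i<j$. If a cube meets $DP$ and is not contained in $7DP$, then the density of $E$ in it is $\lesssim a^{-j}$. So for large $a$ the weak $(1,1)$ inequality gives
\begin{equation}\label{eq:thin}
|U_i\cap DP|\lesssim a^i|E\cap7DP|\lesssim a^{i-j}|P|,
\end{equation}
with constants independent of $a$. Fix $a$ so large that Lemma \ref{lem:atom} applies to each $P\in\W_j$, $j\ge2$, with $Z=U_{j-1}$. Denote the resulting function by $b_P$.

Define
\[
g_j(y)\equiv\sup_{t>0}t^{-d}\sum_{P\in\W_j,\,P\subset Q(y,t)}\ell(P)^d.
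\]
Then $\chi_{U_j}\le g_j\lesssim1$, since $d\ge n$. Let $y\notin U_j$ and $i\le j$. Each $Q\in\W_i$ lies in some $P\in\W_j$. If $DQ$ meets $Q(y,t)$, then $D\ell(P)\le t$, and so $P\subset Q(y,2t)$. Hence \eqref{eq:thin} yields
\begin{equation}\label{eq:far}
\sum_{Q\in\W_i,\,DQ\cap Q(y,t)\ne\emptyset}\ell(Q)^d\lesssim a^{i-j}t^dg_j(y).
\end{equation}
In particular,
\begin{equation}\label{eq:gij}
g_i\lesssim\chi_{U_j}+a^{i-j}g_j\lesssim g_j\quad(i\le j).
\end{equation}

Let $m\ge1$. Consider finite sums $f=\sum\pm b_P$ with independent random signs, where $P\in\W_{j+1},\ldots,\W_{j+m}$. Functions from different generations have disjoint supports, so $|f|\lesssim1$. By Taylor's formula, $|\la b_P,\varphi\ra|\lesssim(\ell(P)/t)^d$ for a test function $\varphi$ at scale $t$ in the definition of $\M_N$. Together with \eqref{eq:far}, this gives $\M_Nf\lesssim g_{j+m}$, uniformly in $m$ and in the signs.

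On the other hand, $S$ is the pointwise norm of a linear operator with values in a Hilbert space. By the Paley--Zygmund inequality, at almost every point $(Sf)^2\ge\frac12\sum(Sb_P)^2$ with probability at least $\frac1{12}$. When all $P$ are included, the last sum is at least $m$ on $U_j$. Average the modular of $Sf$ over the signs; in the second case, first divide $f$ by $[g_{j+m}]$. Then (II) and monotone convergence give
\[
[\chi_{U_j}]\le\varepsilon_m[g_{j+m}],
\]
where $\varepsilon_m\to0$ independently of $j$, $E$ and $\lambda$.

By \eqref{eq:gij}, $g_j\lesssim\chi_{U_{j+m}}+a^{-m}g_{j+2m}$. Thus $[g_j]\le\frac12[g_{j+2m}]$ for a fixed large $m$. Iterating, we get $[\chi_E]\le2^{-k}[g_{1+2mk}]$ for all $k\ge0$. If $a^{-j}\ge|E|/|Q_0|$, then $U_j\subset3Q_0$, and hence $g_j\lesssim\omega_{Q_0}^d$. Choosing the largest possible $k$, we obtain
\[
[\chi_E]\lesssim(|E|/|Q_0|)^\delta[\omega_{Q_0}^d]
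\]
for $|E|\le|Q_0|/a$. For larger $E$ this is trivial. So (I) holds, and Theorem \ref{thm:M} is proved.

\section{Proof of Theorems \ref{thm:A} and \ref{thm:B}}\label{s5}

In this section $\pp\in{\mathcal P}_0\cap\LH$ and $\|\cdot\|\equiv\|\cdot\|_{L^\pp(w)}$. The constants may depend on $w$. Put $\kappa(x,y)\equiv|x-y|/(\la x\ra\la y\ra)\le1$. If $|x|\le|y|$, then $\kappa(x,y)^{-1}\le\la x\ra^2(1+|x-y|^{-1})$. So the two $\log$-H\"older conditions give
\begin{equation}\label{eq:sph}
\kappa(x,y)^{|p(x)-p(y)|}\gtrsim1\quad(x\ne y).
\end{equation}
This is the known reformulation of $\LH$ in the spherical metric; see \cite[Chapter 4]{DHHR}.

\subsection{Comparison with a constant exponent}
In this subsection and the next we assume that $\|\omega_Q^d\|<\infty$. Then $w(Q(0,R))$ grows at most polynomially in $R$. For each fixed $L$,
\begin{equation}\label{eq:poly}
h^{p(y)}\sim h^{p_\infty}\quad\text{if }\la y\ra^{-L}\lesssim h\lesssim\la y\ra^L.
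\end{equation}
For large $L$, the set where $|g(y)|\le\la y\ra^{-L}$ contributes a bounded amount to the modular of $g$, for either exponent. We thus have the comparison principle of Diening and H\"ast\"o, see \cite[Section 2.7]{INNS}:
\begin{equation}\label{eq:comp}
\text{if }|g|\lesssim\la\cdot\ra^d,\text{ then }\|g\|\lesssim1\iff\|g\|_{L^{p_\infty}(w)}\lesssim1.
\end{equation}
Since $w$ has positive mass on some bounded set, we also have, in either norm,
\begin{equation}\label{eq:low}
\|\omega_Q^d\|\gtrsim\beta_Q\equiv\Big(\frac t{t+\la x\ra}\Big)^d\qquad(Q=Q(x,t)).
\end{equation}

\begin{lemma}\label{lem:large}
Condition \eqref{eq:C}, restricted to cubes of radius $t\ge1$, holds for $\pp$ if and only if it holds for the constant exponent $p_\infty$.
\end{lemma}

\begin{proof}
Let $\|\cdot\|_1$ and $\|\cdot\|_2$ be the two norms, in either order. For $t\ge1$ we have $\omega_Q^d\lesssim\beta_Q\la\cdot\ra^d$. So \eqref{eq:comp} and \eqref{eq:low} give $\|\omega_Q^d\|_1\sim\|\omega_Q^d\|_2$.

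Put $g\equiv\chi_E/\beta_Q$. On $E$ we have $1\le g\lesssim\la\cdot\ra^d$. If $\|g\|_1\ge1$, then $\|g\|_2\lesssim\|g\|_1$ by \eqref{eq:comp}. If $\|g\|_1<1$, then $\|g\|_2\lesssim\|g\|_1^{p_-/p_+}$, because the two modulars of $g$ are comparable by \eqref{eq:poly}. As $\|\omega_Q^d\|_1/\beta_Q\gtrsim1$, condition \eqref{eq:C} passes from the first norm to the second, with $\delta$ replaced by $\delta p_-/p_+$.
\end{proof}

\subsection{An equivalent modular}

\begin{proposition}\label{prop:mod}
Let $w\in C^d_\pp$ and $\|\omega_Q^d\|<\infty$. Put $s\equiv p_-$. There is a positive bounded function $u\in L^\pp(w)$ such that
\[
\Phi(y,h)\equiv h^s(h+u(y))^{p(y)-s}w(y)
\]
satisfies \eqref{eq:CPhi}, with fixed constants, at every pair with $\lambda\|\omega_Q^d\|\le1$.
\end{proposition}

This $\Phi$ is of type $(p_-,p_+)$, and
\begin{equation}\label{eq:equiv}
h^{p(y)}w(y)\le\Phi(y,h)\lesssim\big(h^{p(y)}+u(y)^{p(y)}\big)w(y).
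\end{equation}

\begin{proof}
\emph{Construction of $u$.} Write $p\equiv p_\infty$. For $R\ge1$ put $\omega_R\equiv\omega_{Q(0,R)}$ and $W(R)\equiv\int\omega_R^{dp}w$. Then $W$ is non-decreasing, while
\[
\tau(R)\equiv R^{-dp}W(R)=\int(R+|y|)^{-dp}w(y)\dd y
\]
is non-increasing. For $1\le R\le t$ we have $\omega_R^d\lesssim\chi_{Q(0,\sqrt{Rt})}+(R/t)^{d/2}\omega_t^d$. So Lemma \ref{lem:large} gives $\delta_1>0$ such that
\begin{equation}\label{eq:growth}
W(R)\lesssim(R/t)^{\delta_1}W(t)\quad(1\le R\le t).
\end{equation}
Choose $\varepsilon\in(0,1)$ with $\varepsilon d(p-s)<\delta_1s/p$, and set
\[
U(R)\equiv R^{-\varepsilon d}W(R)^{-(1-\varepsilon)/p}=R^{-d}\tau(R)^{-(1-\varepsilon)/p},\qquad u(y)\equiv U(\la y\ra).
\]
The function $U$ is non-increasing, and $R^dU(R)$ is non-decreasing. Hence
\begin{equation}\label{eq:u}
\la\cdot\ra^{-d}\lesssim u\lesssim1,\qquad U(R)\omega_R^d\le u\quad(R\ge1).
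\end{equation}
The measure ${\rm d}m=\la y\ra^{-dp}w(y)\dd y$ is finite, and $\tau(\la y\ra)\gtrsim m\{y':|y'|\ge|y|\}$. So $m\{y:\tau(\la y\ra)\le h\}\lesssim h$. It follows that $\int u^pw=\int\tau(\la y\ra)^{\varepsilon-1}\dd m<\infty$. Thus $u\in L^\pp(w)$ by \eqref{eq:poly}.

Now let $Q=Q(x_0,t)$, $\Lambda\equiv\|\omega_Q^d\|^{-1}$ and $\lambda\le\Lambda$.

\emph{Case 1: $t\le\la x_0\ra/2$.} Put $\sigma\equiv(\lambda\omega_Q^d+u)/(\Lambda\omega_Q^d)$, so that
\begin{equation}\label{eq:sigma}
\Phi(y,\lambda\omega_Q(y)^d)=(\lambda/\Lambda)^s\sigma(y)^{p(y)-s}\big(\Lambda\omega_Q(y)^d\big)^{p(y)}w(y).
\end{equation}
Let $x\in Q$ and $y\in\R^n$. Since $\omega_Q\lesssim\omega_{\la x\ra}$, \eqref{eq:u} gives $u(x)\omega_Q^d\lesssim u$. Taking norms, we also get $u(x)\lesssim\Lambda$. Therefore $\sigma(x)\lesssim\min(1,\sigma(y))$. By \eqref{eq:low} and \eqref{eq:u},
\[
\sigma(y)\gtrsim\la y\ra^{-d}\Big(\frac t{\la x\ra}\Big)^d\Big(\frac{|x-y|}t\Big)^d=\kappa(x,y)^d.
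\]
So \eqref{eq:sph} allows us to change the exponent:
\[
\sigma(x)^{p(x)-s}\lesssim\min(1,\sigma(y))^{p(x)-s}\lesssim\sigma(y)^{p(y)-s}.
\]
That is, $\sup_Q\sigma^{\pp-s}\lesssim\inf_{\R^n}\sigma^{\pp-s}$. We have $\int(\Lambda\omega_Q^d)^\pp w=1$, and \eqref{eq:C} gives $\int_E\Lambda^\pp w\lesssim(|E|/|Q|)^{\delta p_-}$. Integrating \eqref{eq:sigma} over $E$ and over $\R^n$, we obtain \eqref{eq:CPhi}.

\emph{Case 2: $t>\la x_0\ra/2$.} Replacing $Q$ by $Q(0,3t)$, we may assume that $Q=Q(0,t)$, $t\ge1$ and $\lambda\lesssim1$. By \eqref{eq:poly} and \eqref{eq:u}, $\Phi(y,h)\sim h^s(h+u(y))^{p-s}w(y)$ for $h\lesssim1$. Put $V(R)\equiv(\lambda+U(R))^{p-s}W(R)$. The second inequality in \eqref{eq:u} shows that
\[
\rho_\Phi(\lambda\omega_Q^d)\gtrsim\lambda^sV(t).
\]
We have $U(R)^{p-s}W(R)=R^{-\varepsilon d(p-s)}W(R)^b$ with $b\ge s/p$. So \eqref{eq:growth} and the choice of $\varepsilon$ give $\delta_2>0$ such that $V(R)\lesssim(R/t)^{\delta_2}V(t)$ for $1\le R\le t$.

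Split $Q$ into dyadic annuli and a central cube, indexed by $R=2^{-j}t\ge1$, on which $\la y\ra\sim R$. Apply Lemma \ref{lem:large} on each $Q(0,R)$, with $\delta$ decreased so that $n\delta<\delta_2$. We get
\[
\Phi(E,\lambda)\lesssim\lambda^s\sum_RV(R)\Big(\frac{|E|}{R^n}\Big)^\delta\lesssim\lambda^sV(t)\Big(\frac{|E|}{|Q|}\Big)^\delta.\qedhere
\]
\end{proof}

\subsection{Conclusion of the proofs}
Let $\theta\in(0,1]$ satisfy $\theta<p_-$, and let $w\in C^d_\pp$ with $d=N+n/\theta$. Suppose that $f\ne0$ and $\|\M_Nf\|\le1$. Then $\|\omega_Q^d\|<\infty$. By \eqref{eq:equiv} and Propositions \ref{prop:suff} and \ref{prop:mod},
\[
\int(T^\natural f)^\pp w\le\rho_\Phi(T^\natural f)\lesssim\rho_\Phi(\M_Nf)\lesssim1.
\]
Thus (III) holds. Together with Sections \ref{s23} and \ref{s42}, this proves Theorem \ref{thm:A} (take $\theta=1$) and the last sentence of Theorem \ref{thm:B}. The rest of Theorem \ref{thm:B} then follows from the next lemma.

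\begin{lemma}
$\bigcap_{d>0}C^d_\pp=\bigcap_{r>1}C_r$.
\end{lemma}

\begin{proof}
If $w(Q(0,R))$ is not polynomially bounded, all the conditions are vacuous. Otherwise fix $L$ with $\|\la\cdot\ra^{-L}\|<\infty$. Both families of classes decrease, so it suffices to consider large $d\ge L$ and large $r$. By Lemma \ref{lem:large} we need only treat $Q=Q(x,t)$ with $t\le1$.

Let $\Lambda\equiv\|\omega_Q^d\|^{-1}$ and
\[
\Xi(y)\equiv\Lambda^{p(y)-p(x)}\omega_Q(y)^{dp(y)}=\big(\Lambda\omega_Q(y)^d\big)^{p(y)-p(x)}\omega_Q(y)^{dp(x)}.
\]
We have $\Lambda\gtrsim\la x\ra^{-L}$, and \eqref{eq:low} gives $\Lambda\omega_Q(y)^d\lesssim\kappa(x,y)^{-d}$. Also $\la x\ra^{|p(x)-p(y)|}\lesssim\omega_Q(y)^{-p_+}$, because $\la x\ra\le\min(\la x\ra,\la y\ra)(1+|x-y|)$.

If $p(y)\ge p(x)$, estimate the first expression for $\Xi$ from below, and the second from above by means of \eqref{eq:sph}. If $p(y)<p(x)$, exchange their roles. In both cases
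\[
\omega_Q^{(d+L)p_+}\lesssim\Xi\lesssim\omega_Q^{dp_--Lp_+}.
\]
In particular $\Lambda^{p(y)}\sim\Lambda^{p(x)}$ for $y\in Q$. Since $\int\Xi w=\Lambda^{-p(x)}$, condition \eqref{eq:C} on these cubes is equivalent, up to the value of $\delta$, to $w(E)\lesssim(|E|/|Q|)^\delta\int\Xi w$. Both exponents in the bounds for $\Xi$ tend to infinity with $d$. This proves the lemma.
\end{proof}

\section{Proof of Theorem \ref{thm:L}}\label{s6}

Put $d\equiv n+N$. By \eqref{eq:D}, $\|\chi_{Q(x,R)}\|_{L^\pp(w)}\sim\|\chi_{Q(x,1/4)}\|_{L^\pp(w)}$ for each fixed $R\ge1/4$.

Assume (II), and let $Q_0=Q(x,t)$ with $t$ small. The functions $f$ used in Section \ref{s42} are supported in $3Q_0$. So $\M_N^{\rm loc}f$ vanishes outside $Q(x,2)$. The argument of that section, with $[g]\equiv\|\chi_{Q(x,2)}g\|_{L^\pp(w)}$, therefore proves (I) for all small cubes. Subdivision and \eqref{eq:D} extend it to $t\le1$.

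Assume (I). Put $a(y)\equiv\|\chi_{Q(y,1)}\|_{L^\pp(w)}$ and $\tilde w\equiv a^{-\pp}w$. Then $a(x)\sim a(y)$ whenever $|x-y|\lesssim1$. So $\tilde w$ also satisfies (I), and $\tilde w(Q(x,R))\sim R^n$ for $R\ge1/4$. With $s\equiv p_-$, let
\[
\Phi(y,h)\equiv h^s(1+h)^{p(y)-s}\tilde w(y).
\]
We check \eqref{eq:CPhi} for $Q=Q(x_0,t)$ under the assumption $\rho_\Phi(\lambda\omega_Q^d)\le1$.

If $t>1$, then $\lambda\lesssim1$. Apply (I) to the dyadic unit cubes $P$ which meet $Q$. For some $\delta\in(0,1]$,
\[
\Phi(E,\lambda)\lesssim\lambda^s\sum_P|E\cap P|^\delta\lesssim\Big(\frac{|E|}{|Q|}\Big)^\delta\lambda^s|Q|\lesssim\Big(\frac{|E|}{|Q|}\Big)^\delta\rho_\Phi(\lambda\omega_Q^d).
\]

If $t\le1$, let $\Lambda^{-1}\equiv\|\chi_{Q(x_0,2)}\omega_Q^d\|_{L^\pp(\tilde w)}$. Then $\lambda\le\Lambda$ and $1\lesssim\Lambda\lesssim t^{-d}$. Define $\sigma$ as in Case 1 of Proposition \ref{prop:mod}, with $u=1$. For $x\in Q$ and $y\in Q(x_0,2)$ we have $\sigma(x)\lesssim\min(1,\sigma(y))$ and $\sigma(y)\gtrsim|x-y|^d$. By ${\rm LH}_0$, $\sup_Q\sigma^{\pp-s}\lesssim\inf_{Q(x_0,2)}\sigma^{\pp-s}$. Integrating \eqref{eq:sigma}, with $\tilde w$ in place of $w$, over $E$ and over $Q(x_0,2)$, we obtain \eqref{eq:CPhi}.

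Let $T^\natural$ be local and admissible, and let $f\in h^{\pp,N}(w)$. Take a smooth partition of unity $\zeta_z=\zeta(\cdot-z)$, $z\in\frac14\Z^n$, with $\zeta$ supported in $Q(0,1/4)$. Treating the scales $t\le1$ and $t>1$ separately, we have
\[
\M_N(\zeta_zf)\lesssim\chi_{Q(z,2)}\M_N^{\rm loc}f+\la\cdot-z\ra^{-n}\inf_{Q(z,1/4)}\M_N^{\rm loc}f.
\]
If $\|\chi_{Q(z,2)}\M_N^{\rm loc}f\|_{L^\pp(\tilde w)}\le1$, then the infimum is $\lesssim1$. Since $s>1$, it follows that $\rho_\Phi(\M_N(\zeta_zf))\lesssim1$. Proposition \ref{prop:suff} and homogeneity now give
\[
\|T^\natural(\zeta_zf)\|_{L^\pp(\tilde w)}\lesssim\|\chi_{Q(z,2)}\M_N^{\rm loc}f\|_{L^\pp(\tilde w)}.
\]
Both functions are supported in $Q(z,C)$, where $a\sim a(z)$. Hence we may replace $\tilde w$ by $w$.

Finally, H\"ast\"o's localization principle \cite{Ha}, applied to $gw^{1/\pp}$, states that
\[
\|g\|_{L^\pp(w)}^{p_\infty}\sim\sum_P\|\chi_Pg\|_{L^\pp(w)}^{p_\infty},
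\]
where $P$ runs over the dyadic unit cubes. Since $T^\natural f\le\sum_zT^\natural(\zeta_zf)$, summation over $z$ proves (III).

\section{Examples}\label{s7}

\subsection{Weights outside $A_\infty$}
The class $\bigcap_rC_r$ contains $A_\infty$. It also contains the indicator function $w$ of a half-space, since then $w(E)\le(|E|/|Q|)w(3Q)$. For a constant exponent, the classes $C_{p(n+N)/n}$ in Theorem \ref{thm:A} decrease strictly with $N$. Indeed, $C_r\ne\bigcup_{r'>r}C_{r'}$ by the example of Kahanp\"a\"a and Mejlbro, extended to all dimensions in \cite{CLRT}.

\subsection{The exponent $1$}
Let $Hf(y)\equiv{\rm p.v.}\int f(z)(y-z)^{-1}\dd z$ be the Hilbert transform.

\begin{proposition}\label{prop:ex}
There is a weight $w\in C_1$ on $\R$ for which the inequality $\|Hf\|_{L^1(w)}\lesssim\|Mf\|_{L^1(w)}$, $f\in L^\infty_{\rm c}$, fails.
\end{proposition}

\begin{proof}
Fix $j\in{\mathbb N}$ and an open interval $I$. Consider a bounded probability density $f$ and a compact set $K$ such that ${\rm supp}\,f$ and $K$ are disjoint compact subsets of $I$. Call $(f,K)$ \emph{good} if $|Hf|>jMf$ on $K$. We claim that $\int_K|Hf|$ is unbounded over the good pairs.

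Let $f_0\equiv\chi_{[0,1]}$. Choose $K_0\equiv[-2\eta,-\eta]$ with $\eta$ so small that $|Hf_0|>2j$ on $K_0$, and put $c\equiv\int_{K_0}|Hf_0|$. Given a good pair, take a finite probability measure $\sum_ia_i\delta_{x_i}$ on ${\rm supp}\,f$, with $a_i>0$, whose distribution function is uniformly close to that of $f$. For small $h$ put
\[
f'\equiv\sum_ia_ih^{-1}f_0((\cdot-x_i)/h),\qquad K'\equiv K\cup\bigcup_i(x_i+hK_0).
\]
On $K$, the functions $Hf'$ and $Mf'$ are uniformly close to the continuous functions $Hf$ and $Mf$. On $x_i+hK_0$, the contribution of the $i$-th term has size $h^{-1}$, while that of the other terms stays bounded as $h\to0$. So $(f',K')$ is good, and $\int_{K'}|Hf'|\ge\int_K|Hf|+c/2$. Starting from $K=\emptyset$, we obtain the claim.

Take disjoint intervals $I_j\subset[0,1]$. In the middle third of $I_j$ choose a pair $(f_j,K_j)$, good for the parameter $j$, with $X_j\equiv\int_{K_j}|Hf_j|\ge j/|I_j|$. Put
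\[
w_0\equiv\la\cdot\ra^{-1/2},\qquad w\equiv w_0\big(\chi_{\R\setminus[0,1]}+\chi_{\bigcup_jK_j}\big).
\]
Then $\|Mf_j\|_{L^1(w)}\lesssim X_j/j+1/|I_j|\lesssim X_j/j$, whereas $\|Hf_j\|_{L^1(w)}\gtrsim X_j$.

It remains to check that $w\in C_1$. If $Q$ meets $[0,1]$, then $|Q\cap[0,1]|\lesssim\int_1^2M\chi_Q$. Hence $w_0(Q)\lesssim\int(M\chi_Q)w<\infty$ for every $Q$. Since $w\le w_0$ and $w_0\in A_\infty$, the proof is complete.
\end{proof}

\begin{thebibliography}{99}

\bibitem{CLRT} J. Canto, K. Li, L. Roncal and O. Tapiola, \emph{$C_p$ estimates for rough homogeneous singular integrals and sparse forms}, arXiv:1909.08344.

\bibitem{CLPR} M. E. Cejas, K. Li, C. P\'erez and I. P. Rivera-R\'ios, \emph{Vector-valued operators, optimal weighted estimates and the $C_p$ condition}, arXiv:1712.05781.

\bibitem{CF} R. R. Coifman and C. Fefferman, \emph{Weighted norm inequalities for maximal functions and singular integrals}, Studia Math. \textbf{51} (1974), 241--250.

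\bibitem{CW} D. Cruz-Uribe and L.-A. D. Wang, \emph{Variable Hardy spaces}, Indiana Univ. Math. J. \textbf{63} (2014), 447--493.

\bibitem{DHHR} L. Diening, P. Harjulehto, P. H\"ast\"o and M. R\r{u}\v{z}i\v{c}ka, \emph{Lebesgue and Sobolev Spaces with Variable Exponents}, Lecture Notes in Math. 2017, Springer, 2011.

\bibitem{FS} C. Fefferman and E. M. Stein, \emph{Some maximal inequalities}, Amer. J. Math. \textbf{93} (1971), 107--115.

\bibitem{GOR} F. Gon\c calves, T. Oikari and T. Roberts, \emph{An $A_1$ characterization of the boundedness of the maximal function on weighted variable Lebesgue spaces}, arXiv:2611.33058.

\bibitem{Ha} P. H\"ast\"o, \emph{Local-to-global results in variable exponent spaces}, Math. Res. Lett. \textbf{16} (2009), 263--278.

\bibitem{Ho} K.-P. Ho, \emph{Atomic decompositions of weighted Hardy spaces with variable exponents}, Tohoku Math. J. \textbf{69} (2017), 383--413.

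\bibitem{HLP} T. Hyt\"onen, M. Lacey and C. P\'erez, \emph{Sharp weighted bounds for the $q$-variation of singular integrals}, Bull. Lond. Math. Soc. \textbf{45} (2013), 529--540.

\bibitem{INNS} M. Izuki, T. Nogayama, T. Noi and Y. Sawano, \emph{Weighted local Hardy spaces with variable exponents}, arXiv preprint, June 2022.

\bibitem{Ky} L. D. Ky, \emph{New Hardy spaces of Musielak--Orlicz type and boundedness of sublinear operators}, Integral Equations Operator Theory \textbf{78} (2014), 115--150.

\bibitem{L1} A. K. Lerner, \emph{A characterization of the weighted weak type Coifman--Fefferman and Fefferman--Stein inequalities}, arXiv:1910.07245.

\bibitem{L2} A. K. Lerner, \emph{Dual boundedness of the maximal operator on concave Banach function spaces}, arXiv:2608.01140.

\bibitem{LO} A. K. Lerner and S. Ombrosi, \emph{The $C_p$ conjecture of Muckenhoupt}, arXiv:2610.34099.

\bibitem{Me} Y. Meyer, \emph{Wavelets and Operators}, Cambridge Univ. Press, 1992.

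\bibitem{Mu} B. Muckenhoupt, \emph{Norm inequalities relating the Hilbert transform to the Hardy--Littlewood maximal function}, Functional Analysis and Approximation (Oberwolfach, 1980), Birkh\"auser, 1981, 219--231.

\bibitem{NS} E. Nakai and Y. Sawano, \emph{Hardy spaces with variable exponents and generalized Campanato spaces}, J. Funct. Anal. \textbf{262} (2012), 3665--3748.

\bibitem{Ry} V. S. Rychkov, \emph{Littlewood--Paley theory and function spaces with $A_p^{\rm loc}$ weights}, Math. Nachr. \textbf{224} (2001), 145--180.

\bibitem{Sa} E. T. Sawyer, \emph{Norm inequalities relating singular integrals and the maximal function}, Studia Math. \textbf{75} (1983), 253--263.

\bibitem{St} E. M. Stein, \emph{Harmonic Analysis: Real-Variable Methods, Orthogonality, and Oscillatory Integrals}, Princeton Univ. Press, 1993.

\bibitem{ST} J.-O. Str\"omberg and A. Torchinsky, \emph{Weighted Hardy Spaces}, Lecture Notes in Math. 1381, Springer, 1989.

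\end{thebibliography}

\end{document}
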